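\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\DeclareMathOperator{\cl}{cl}
\newcommand{\dcon}{/\!\!/}
\newcommand{\del}{\!\setminus\!}
\newcommand{\es}{\varnothing}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}

\title{Quotients, Projections and Splices of Infinite Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehatamm, Nelson and Rivera Oma\~na proved that a finitary quotient $N$ of a matroid $M$ is a projection of $M$ whenever the two differ by finite rank, and left open whether the rank hypothesis is needed. We show that it is, even for countable finitary transversal matroids. We also replace their finitary hypothesis by a condition that exactly characterizes projections by finite sets. For countable finitary matroids, we show that it suffices instead for $N$ to have finite rank or for $M$ to have finite corank. The same method constructs splices of finitary matroids along two countably infinite sets, with no axioms beyond ZFC.
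\end{abstract}
\maketitle

\section{Introduction}

A basic theorem of Higgs \cite{higgs} says that every quotient of a finite matroid can be produced by adding some elements and then contracting them. To be precise, let $M$ and $N$ be matroids on a set $E$. Then $N$ is a \emph{quotient} of $M$, written $N\preceq M$, if $\cl_M(A)\subseteq\cl_N(A)$ for all $A\subseteq E$. It is a \emph{projection} of $M$ \emph{by $X$} if some matroid $P$ on $E\cup X$, called a \emph{major}, satisfies $P\del X=M$ and $P/X=N$. Projections are always quotients, and Higgs's theorem is the converse for finite $E$.

We study this converse for infinite matroids in the sense of \cite{bdkpw}. Ehatamm, Nelson and Rivera Oma\~na \cite{enr} showed that it can fail when $M$ is finitary and $N$ is cofinitary. They also proved a positive result, which is our starting point. A \emph{basis pair} for $N\preceq M$ is a pair $(B_0,B)$ in which $B_0$ is a basis of $N$, the set $B$ is a basis of $M$, and $B_0\subseteq B$. Its \emph{discrepancy} is $|B-B_0|$.

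\begin{theorem}[{\cite[Theorem 1.8]{enr}}]\label{old}
Let $N\preceq M$, with $N$ finitary or $M$ cofinitary. If some basis pair has finite discrepancy, then $N$ is a projection of $M$.
\end{theorem}

They leave open whether the discrepancy needs to be finite. We examine both hypotheses in turn.

\subsection*{Finite Discrepancy}

The finitary hypothesis can be replaced by a condition that is also necessary.

\begin{theorem}\label{finite}
Let $M$ and $N$ be arbitrary matroids with $N\preceq M$. Then $N$ is a projection of $M$ by a finite set if and only if all basis pairs have the same finite discrepancy. This discrepancy is then the least size of such a set.
\end{theorem}

If $N$ is finitary or $M$ is cofinitary, then all basis pairs have the same discrepancy \cite[Theorem 8.6]{enr}, so this contains Theorem~\ref{old}. See Section~\ref{projsec} for the proof.

\subsection*{Infinite Discrepancy}

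The second hypothesis of Theorem~\ref{old} cannot be dropped, even when both matroids are finitary.

\begin{theorem}\label{counter}
There are finitary transversal matroids $N\preceq M$ on a countable set such that $N$ is not a projection of $M$.
\end{theorem}

The example is explicit, and each set in its presentations has at most fifteen elements. Its dual is a counterexample in which both matroids are cofinitary. See Section~\ref{obssec}.

A basis pair divides $E$ into the three parts $B_0$, $B-B_0$ and $E-B$, and Theorem~\ref{old} assumes that the middle part is finite. Our next result shows that either of the other parts can serve instead.

\begin{theorem}\label{countable}
Let $(B_0,B)$ be a basis pair for $N\preceq M$ with $B-B_0$ countable. Then $N$ is a projection of $M$ if either
\begin{enumerate}[(i)]
\item $B_0$ is finite, and $M$ is finitary or cofinitary; or
\item $E-B$ is finite, and $N$ is finitary or cofinitary.
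\end{enumerate}
\end{theorem}

Together, these results determine which finiteness assumptions on the three parts suffice in the countable case.

\begin{corollary}
Let $N\preceq M$ be matroids on a countable set $E$, both finitary or both cofinitary, and let $(B_0,B)$ be a basis pair. If at least one of $B_0$, $B-B_0$ and $E-B$ is finite, then $N$ is a projection of $M$. If all three are infinite, it need not be.
\end{corollary}

Theorem~\ref{countable} cannot be proved by working only with finitary matroids. Theorem~\ref{nofinitary} gives a rank-two quotient of a countable finitary matroid that has no finitary major.

\subsection*{Splices}

Let $M$ and $N$ be matroids, and let $C\subseteq E(M)$ and $D\subseteq E(N)$ be disjoint sets with $M/C=N\del D$. A \emph{splice} is a matroid $P$ with $P\del D=M$ and $P/C=N$. Bonin and Schmitt \cite{bs} showed that splices of finite matroids exist, and \cite[Theorem 1.10]{enr} gives a splice whenever $C$ or $D$ is finite. It is suggested in \cite{enr} that additional set-theoretic axioms may be needed when both are infinite. For countable sets in finitary matroids, they are not.

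\begin{theorem}\label{splice}
If $C$ and $D$ are countable, and $M$ and $N$ are both finitary or both cofinitary, then a splice exists.
\end{theorem}

\subsection*{Higgs Lifts}

All our positive results come from one construction. For finite matroids $N\preceq M$, the $k$th \emph{Higgs lift} has as its independent sets the $M$-independent sets whose nullity in $N$ is at most $k$. Higgs's major and the free splice of \cite{bs} are both lifts of this kind. When $k$ is infinite, we replace the two sides of the inequality by sequences of integers, and require it to hold eventually.

The difficulty is to verify the maximality axiom, and it already arises for uniform matroids of infinite rank and corank. These correspond to the cross-cuts that Baumgartner, Erd\H{o}s and Higgs \cite{beh} constructed under the continuum hypothesis. Bowler and Geschke \cite{bg} constructed self-dual examples under a form of Martin's axiom, and Gollin and Jo\'o \cite{gj} extended their method to truncations of finitary matroids. A recent preprint of OpenAI \cite{oai} gives a countable self-dual example in ZFC. One of its ingredients is to select bases by the upper or lower limit of a sequence of counting functions, and our Lemma~\ref{interp} is a simplified form of that idea. What we add are counting functions that respect the closure operators of two prescribed matroids. We use no theorem from these four papers.

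We do not characterize projections of infinite discrepancy in general, and we leave the following open.

\begin{problem}
Do Theorems~\ref{countable} and~\ref{splice} hold without the countability hypotheses, or without the finitary and cofinitary hypotheses?
\end{problem}

\section{Preliminaries}

\subsection*{Infinite Matroids}

A \emph{matroid} on $E$ is given by a nonempty family $\cI$ of subsets of $E$, closed under taking subsets, such that
\begin{itemize}
\item[(I3)] if $I,B\in\cI$, where $B$ is maximal and $I$ is not, then $I+e\in\cI$ for some $e\in B-I$; and
\item[(IM)] if $I\in\cI$ and $I\subseteq Z\subseteq E$, then $I$ extends to a maximal member of $\cI$ inside $Z$.
\end{itemize}
Here $I+e$ means $I\cup\{e\}$. We write $\cI(M)$ for the family of independent sets of $M$, and $[I,J]$ for $\{K:I\subseteq K\subseteq J\}$. Cardinalities and ranks lie in $\bN\cup\{\infty\}$. The \emph{nullity} $n_M(A)$ equals $|A-I|$ for every basis $I$ for $A$. A matroid is \emph{finitary} if its circuits are finite, and \emph{cofinitary} if its dual is finitary.

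We use the basic theory of \cite{bdkpw} freely. In particular, minors of finitary matroids are finitary, and bases $B,B'$ with $B-B'$ finite satisfy $|B-B'|=|B'-B|$.

As in \cite{enr}, we write $M\dcon A$ for the matroid on $E(M)$ with the same independent sets as $M/A$. It depends only on $\cl_M(A)$, and its family of independent sets shrinks as $A$ grows. The symmetry of skewness \cite[Corollary 4.8]{enr} says that, for sets $X,Z$ in a matroid $P$,
\begin{equation}\label{skew}
(P\dcon X)|Z=P|Z\quad\Longleftrightarrow\quad (P\dcon Z)|X=P|X.
\end{equation}

\subsection*{Quotients}

The following facts are in \cite[Sections 7 and 8]{enr}. The relation $N\preceq M$ is equivalent to $M^*\preceq N^*$, and to every flat of $N$ being a flat of $M$. It is preserved by applying $\dcon A$ or $|A$ to both matroids, and it implies $\cI(N)\subseteq\cI(M)$. Every basis of $N$ or $M$ belongs to a basis pair. Finally, $N$ is a projection of $M$ if and only if $M^*$ is a projection of $N^*$.

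If $N\preceq M$ are finite, then $r_M-r_N$ is monotone, so $r(N)=r(M)$ implies $N=M$.

\subsection*{Relative Rank}

Write $\rho_M(F;A)$ for the rank of $F$ in $M\dcon A$. For finite $F$, the following are immediate on choosing bases.
\begin{itemize}
\item[(R1)] If $A\subseteq\cl_M(A')$, then $\rho_M(F;A)\ge\rho_M(F;A')$.
\item[(R2)] If $W$ is independent in $M\dcon(A\cup F)$, then $\rho_M(F;A\cup W)=\rho_M(F;A)$.
\item[(R3)] If $W\subseteq\cl_M(A\cup F)$ is independent in $M\dcon A$, then $\rho_M(F;A\cup W)=\rho_M(F;A)-|W|$.
\end{itemize}
So adding an element $e$ to $A$ lowers $\rho_M(F;A)$ by one if $e\in\cl_M(A\cup F)-\cl_M(A)$, and otherwise leaves it unchanged.

\begin{lemma}\label{findep}
Let $J$ be an independent set and $F$ be a finite set in a finitary matroid $M$. Then there is a finite $J_0\subseteq J$ such that $\rho_M(F;A)=\rho_M(F;A\cap J_0)$ for all $A\subseteq J$.
\end{lemma}
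\begin{proof}
Choose $F_0\subseteq F-J$ so that $J\cup F_0$ is a basis for $J\cup F$, and choose a finite $J_0\subseteq J$ with $F\subseteq\cl_M(J_0\cup F_0)$. For $A\subseteq J$, the set $A-J_0$ is independent in $M\dcon(J_0\cup F_0)$, and hence in $M\dcon((A\cap J_0)\cup F)$. Now apply (R2).
\end{proof}

\section{Obstructions}\label{obssec}

In this section we prove Theorem~\ref{counter}. We begin with a property shared by all projections.

\begin{definition}
Let $N\preceq M$. A set $A$ \emph{absorbs} a set $A'$ if $(N\dcon A)|A'=(M\dcon A)|A'$.
\end{definition}

\begin{lemma}\label{absorb}
Suppose that $M=P\del X$ and $N=P/X$. For $A\subseteq E(M)$, let $Q_A=(P\dcon A)|X$. Then
\begin{enumerate}[(i)]
\item $A$ absorbs $A'$ if and only if $Q_{A\cup A'}=Q_A$;
\item if $A_i$ absorbs $A_{i+1}$ for all $0\le i<k$, and $A_0\subseteq A_k$, then $A_0$ absorbs $A_k$.
\end{enumerate}
\end{lemma}
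\begin{proof}
We have $(M\dcon A)|A'=(P\dcon A)|A'$ and $(N\dcon A)|A'=((P\dcon A)\dcon X)|A'$. So (i) is \eqref{skew} applied in $P\dcon A$.

For (ii), part (i) gives $\cI(Q_{A_i})=\cI(Q_{A_i\cup A_{i+1}})\subseteq\cI(Q_{A_{i+1}})$ for each $i$, and hence $\cI(Q_{A_0})\subseteq\cI(Q_{A_k})$. The reverse inclusion holds because $A_0\subseteq A_k$. Thus $Q_{A_0}=Q_{A_k}=Q_{A_0\cup A_k}$, and (i) applies again.
\end{proof}

In a finite matroid, (ii) holds for every quotient by a rank count. We will defeat this count by shifting an infinite sequence of blocks along itself.

Our examples are transversal. Given a family of finite sets, with each element in only finitely many of them, let $\nu(Z)$ be the number of members that meet a finite set $Z$. The finitary transversal matroid \emph{presented} by the family has as its independent sets those $I$ with $|Z|\le\nu(Z)$ for all finite $Z\subseteq I$. By the deficiency form of Hall's theorem, each finite set $Y$ has rank
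\begin{equation}\label{hall}
\min_{Z\subseteq Y}\bigl(\nu(Z)+|Y-Z|\bigr).
\end{equation}

The next theorem implies Theorem~\ref{counter}.

\begin{theorem}\label{example}
Let $L_i$, for $i\in\bZ$, be disjoint five-element sets. On their union,
\begin{itemize}
\item let $N$ be presented by the sets $L_i\cup L_{i+1}$ and $L_i\cup L_{i+2}$, for $i\in\bZ$;
\item let $M$ be presented by the sets $L_i\cup L_{i+1}\cup L_{i+2}$ and two copies of each $L_i$, for $i\in\bZ$.
\end{itemize}
Then $N$ is a quotient of $M$, but not a projection of $M$.
\end{theorem}
\begin{proof}
Let $\nu_N$ and $\nu_M$ be the counting functions of the two presentations, and let $d=\nu_M-\nu_N$. Given a finite set $Z$, let $x_i=1$ if $Z$ meets $L_i$, and $x_i=0$ otherwise. Inclusion--exclusion gives
\begin{equation}\label{dform}
d(Z)=\sum_{i\in\bZ}\bigl(x_i-x_ix_{i+1}+x_ix_{i+1}x_{i+2}\bigr).
\end{equation}
Changing $x_i$ from $0$ to $1$ increases this sum by
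\[(1-x_{i-1})(1-x_{i+1})+x_{i-2}x_{i-1}+x_{i+1}x_{i+2}\ge0,\]
so $d$ is monotone. The first claim is an instance of the fact that induction preserves quotients (compare \cite{bls}); we give a direct proof.

\begin{claim}
$N\preceq M$.
\end{claim}
\begin{subproof}
It suffices to show that $e\in\cl_N(C-\{e\})$ for each circuit $C$ of $M$ and each $e\in C$. By \eqref{hall}, there exists $Z\subseteq C-\{e\}$ with $r_N(C-\{e\})=\nu_N(Z)+|C|-1-|Z|$. Since $C$ is a circuit of $M$, we have $\nu_M(C)\le|C|-1$ and $|Z|\le\nu_M(Z)$. Therefore
\begin{align*}
r_N(C)&\le\nu_N(C)=\nu_M(C)-d(C)\le|C|-1-d(Z)\\
&\le|C|-1-|Z|+\nu_N(Z)=r_N(C-\{e\}),
\end{align*}
as required.
\end{subproof}

Each block $L_i$ has five elements and meets at most five members of either presentation. So if $Z$ is a finite union of blocks, then the members meeting $Z$ can be matched into $Z$. This gives $r_N(Z)=\nu_N(Z)$ and $r_M(Z)=\nu_M(Z)$.

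For $j\in\{0,1,2,3\}$, let $A_j=L_j\cup L_{j+3}\cup L_{j+6}\cup\dotsb$.

\begin{claim}
$A_{j+1}$ absorbs $A_j$ for each $j\in\{0,1,2\}$.
\end{claim}
\begin{subproof}
Let $U_m$ and $V_m$ be the unions of the first $m$ blocks of $A_{j+1}$ and $A_j$ respectively. The indices of the blocks in $U_m$ are $m$ pairwise nonconsecutive integers. Those in $U_m\cup V_m$ form $m$ consecutive pairs separated by gaps. So \eqref{dform} gives $d(U_m)=d(U_m\cup V_m)=m$, and hence $\rho_N(V_m;U_m)=\rho_M(V_m;U_m)$. It follows that the finite matroids $(N\dcon U_m)|V_m\preceq(M\dcon U_m)|V_m$ are equal.

Suppose that $Z\subseteq A_j$ is dependent in $N\dcon A_{j+1}$. Since $N$ is finitary, $Z\cap V_m$ is dependent in $N\dcon U_m$ for some $m$. It is then dependent in $M\dcon U_m$, so $Z$ is dependent in $M\dcon A_{j+1}$. Conversely, each dependent set of $M\dcon A_{j+1}$ is dependent in its quotient $N\dcon A_{j+1}$.
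\end{subproof}

Now $A_3\subseteq A_0$. If $N$ were a projection of $M$, then Lemma~\ref{absorb}(ii), applied to the sequence $A_3,A_2,A_1,A_0$, would show that $A_3$ absorbs $A_0$. But no member of either presentation meets both $L_0$ and $A_3$. So $L_0$ has rank $4$ in $N\dcon A_3$ and rank $5$ in $M\dcon A_3$, a contradiction.
\end{proof}

The same lemma shows that the majors in Theorem~\ref{countable} sometimes must have infinite circuits.

\begin{theorem}\label{nofinitary}
There is a countable finitary matroid $M$ with a rank-two quotient $N$ that has no finitary major.
\end{theorem}
\begin{proof}
Let $L_i$, for $i\in\bZ$, be disjoint two-element sets. Let $M$ be presented by the sets $L_i\cup L_{i+1}$, and let $N$ be the rank-two matroid whose parallel classes are the $L_i$. The proper flats of $N$ are $\es$ and the $L_i$. These are flats of $M$, so $N\preceq M$.

In both $M\dcon L_i$ and $N\dcon L_i$, each of $L_{i-1}$ and $L_{i+1}$ is a parallel pair of nonloops. So consecutive blocks absorb each other. If $M=P\del X$ and $N=P/X$, then Lemma~\ref{absorb}(i) shows that all the matroids $Q_{L_i}$ are equal.

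Suppose that $P$ is finitary. Then $\rho_P(L_0;Y)\le1$ for some finite $Y\subseteq X$. The number $r_P(Y\cup L_i)=2+r_{Q_{L_i}}(Y)$ does not depend on $i$, so $\rho_P(L_i;Y)\le1$ for all $i$. The independent set $L_2\cup L_4\cup\dots\cup L_{2m}$ of $M$ therefore has rank at most $|Y|+m$. Its size is $2m$, which is a contradiction for $m>|Y|$.
\end{proof}

\section{Gauges}

We now set up the infinite version of the Higgs lift. Call a function $g\colon[I,J]\to\bZ$ \emph{local} if
\begin{itemize}
\item there is a finite set $F$ such that $g(K)$ depends only on $K\cap F$, and
\item $g(K+e)\le g(K)+1$ for all $K\in[I,J]$ and $e\in J-K$.
\end{itemize}
Upper limits of local functions have an intermediate value property.

\begin{lemma}\label{interp}
Let $g_0,g_1,\dotsc$ be local functions on $[I,J]$, and let $h=\limsup_t g_t$. If $h(I)\le0<h(J)$, then $h(K)=0$ for some $K\in[I,J]$.
\end{lemma}
\begin{proof}
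Let $F_t$ be a finite set determining $g_t$, and choose $t_0$ so that $g_t(I)\le0$ for all $t\ge t_0$. Consider the sets $K\in[I,J]$ with $g_t(K)\le0$ for all $t\ge t_0$. Since each $F_t$ is finite, this family is closed under unions of nonempty chains. Let $K$ be a maximal member, and note that $h(K)\le0$.

Suppose that $J-K$ is infinite. For each $e\in J-K$, maximality gives some $t\ge t_0$ with $g_t(K+e)\ge1$. For this $t$ we have $g_t(K)=0$ and $e\in F_t$. Each $F_t$ is finite, so $g_t(K)=0$ for infinitely many $t$, and $h(K)=0$.

If $J-K$ is finite, add its elements to $K$ one at a time. Each step raises $h$ by at most one, so the last set with $h\le0$ has $h=0$.
\end{proof}

The next definition describes sequences of functions that behave eventually like nullity in $N$. The threshold implicit in `for all large $t$' may depend on the sets involved.

\begin{definition}
A \emph{gauge} for $N\preceq M$ is a sequence of functions $g_t\colon\cI(M)\to\bZ$, for $t\in\bN$, such that the following hold for all $I,J\in\cI(M)$.
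\begin{itemize}
\item[(G1)] If $I\subseteq\cl_M(J)$, then $g_t(I)\le g_t(J)$ for all large $t$.
\item[(G2)] If $I\subseteq J$ and $J-I$ is independent in $N\dcon I$, then $g_t(J)=g_t(I)$ for all large $t$.
\item[(G3)] If $e\in\cl_N(I)-\cl_M(I)$, then $g_t(I+e)=g_t(I)+1$ for all large $t$.
\item[(G4)] If $I\subseteq J\subseteq\cl_N(I)$, then there exists $L\in[I,J]$ such that every $g_t$ is local on $[I,L]$ and on $[L,J]$.
\end{itemize}
\end{definition}

Except in Section~\ref{splicesec}, the gauges we construct satisfy (G4) with $L=I$.

\begin{theorem}\label{lift}
Let $(g_t)$ be a gauge for $N\preceq M$, and let $h=\limsup_t g_t$. If $h(\es)\le0$, then $\cH=\{I\in\cI(M):h(I)\le0\}$ is the family of independent sets of a matroid.
\end{theorem}
\begin{proof}
The relations in (G1)--(G3) pass to $h$. In particular, $\cH$ is nonempty and closed under taking subsets. Note that if $I\in\cH$ and $e\notin\cl_N(I)$, then $e\notin\cl_M(I)$, so $I+e\in\cH$ by (G2).

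\begin{claim}
$\cH$ satisfies (IM).
\end{claim}
\begin{subproof}
Let $I\in\cH$ and $I\subseteq Z$, and let $J$ be an $M$-basis for $Z$ containing $I$. If $h(J)\le0$, then $J$ is the required set, so assume that $h(J)>0$. Let $I'$ be the union of $I$ with a basis for $J$ in $N\dcon I$. Then $h(I')=h(I)\le0$ by (G2), and $Z\subseteq\cl_M(J)\subseteq\cl_N(I')$.

Let $L\in[I',J]$ be given by (G4). Applying Lemma~\ref{interp} to $[I',L]$ if $h(L)>0$, and to $[L,J]$ otherwise, we obtain $K\in[I',J]$ with $h(K)=0$. For each $e\in Z-K$, either $K+e$ is dependent in $M$, or $h(K+e)=1$ by (G3). So $K$ is a maximal member of $\cH$ inside $Z$.
\end{subproof}

\begin{claim}
$\cH$ satisfies (I3).
\end{claim}
\begin{subproof}
Let $B$ be maximal in $\cH$, so that $B$ is spanning in $N$. Let $I\in\cH$ be nonmaximal, and choose $f\notin I$ with $I+f\in\cH$. If there exists $e\in B-\cl_N(I)$, then $I+e\in\cH$.

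Otherwise $I$ is spanning in $N$, and (G3) applied to $f$ gives $h(I)\le-1$. Then $I+e\in\cH$ for every $e\in B-\cl_M(I)$, so we may assume that $B\subseteq\cl_M(I)$. Now $h(B)\le-1$ by (G1), and $f\notin\cl_M(B)$. So $B+f\in\cH$ by (G3), contrary to the maximality of $B$.
\end{subproof}

The two claims prove the theorem.
\end{proof}

For example, let $M$ be free on $\bN$ and let $N$ have rank zero. The gauge $g_t(I)=|I\cap\{0,\dots,t\}|-\lfloor t/2\rfloor$ gives a uniform matroid of infinite rank and corank.

\begin{theorem}\label{gaugeproj}
If $N\preceq M$ has a gauge, and $(B_0,B)$ is a basis pair, then $N$ is a projection of $M$ by a countable set $X$ with $|X|=|B-B_0|$.
\end{theorem}
\begin{proof}
Let $(g_t)$ be a gauge. Subtracting constants, we may assume that $g_t(\es)=0$ for all $t$. Let $X=\{x\in\bN:x<|B-B_0|\}$, regarded as disjoint from $E$, and let $X_t=\{x\in X:x<g_t(B)\}$.

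For each finite $F\subseteq B-B_0$, conditions (G1)--(G3) give $g_t(B)\ge g_t(B_0\cup F)=|F|$ for all large $t$. If $B-B_0$ is finite, then likewise $g_t(B)=|B-B_0|$ for all large $t$. In either case, $|X_t|=g_t(B)$ for all large $t$, and each $x\in X$ lies in $X_t$ for all large $t$.

Obtain $M^+$ from $M$ by adding the elements of $X$ as coloops, and $N^+$ from $N$ by adding them as loops, so that $N^+\preceq M^+$. For $I\in\cI(M)$ and $Y\subseteq X$, let
\[g_t^+(I\cup Y)=g_t(I)-|X_t-Y|.\]
The term $-|X_t-Y|$ is local and nondecreasing in $Y$, and adding any given element to $Y$ raises it by one for all large $t$. Hence $(g_t^+)$ is a gauge for $N^+\preceq M^+$. Let $P$ be the matroid given by Theorem~\ref{lift}.

If $I\in\cI(M)$, then $g_t^+(I)=g_t(I)-g_t(B)\le0$ for all large $t$, by (G1). Thus $P\del X=M$.

Also $g_t^+(I\cup X)=g_t(I)$. If $I$ is independent in $N$, this is eventually zero by (G2). If not, let $I_0$ be an $N$-basis for $I$ and let $e\in I-I_0$. Then $g_t(I)\ge g_t(I_0+e)=1$ for all large $t$. So $I\cup X$ is independent in $P$ exactly when $I$ is independent in $N$. Therefore $P/X=N$.
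\end{proof}

\section{Projections}\label{projsec}

We prove Theorems~\ref{finite} and~\ref{countable} by exhibiting three gauges.

\subsection*{Finite Discrepancy}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that $M=P\del X$ and $N=P/X$, with $X$ finite. Let $X_0$ be a basis of $P|X$, and $X_1$ be a basis of $P/E$. For any basis pair $(B_0,B)$, both $B_0\cup X_0$ and $B\cup X_1$ are bases of $P$, so $|X_0-X_1|=|B-B_0|+|X_1-X_0|$. Thus $|B-B_0|=|X_0|-|X_1|$. This number is at most $|X|$ and does not depend on the pair.

Conversely, suppose that every basis pair has discrepancy $k<\infty$. Then every basis of $M$ has nullity $k$ in $N$, so $n_N(I)\le k$ for all $I\in\cI(M)$. By Theorem~\ref{gaugeproj}, it suffices to show that the constant sequence $g_t=n_N$ is a gauge. Conditions (G2) and (G3) are properties of nullity. If $I\subseteq J\subseteq\cl_N(I)$ with $J\in\cI(M)$, then $n_N(K)=n_N(I)+|K-I|$ on $[I,J]$. So $J-I$ is finite, and (G4) holds.

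For (G1), let $I,J\in\cI(M)$ with $I\subseteq\cl_M(J)$, and let $(R_0,R)$ be a basis pair for $N\dcon J\preceq M\dcon J$. Let $J'$ be any $M$-basis for $\cl_M(J)$. Then $J'$ has the same closure as $J$ in both matroids. So $J'\cup R$ is a basis of $M$, and the union of $R_0$ with an $N$-basis for $J'$ is a basis of $N$. Hence
\[n_N(J')+|R-R_0|=k,\]
and $n_N(J')$ does not depend on the choice of $J'$. Taking $J'$ to contain $I$, we get $n_N(I)\le n_N(J')=n_N(J)$.
\end{proof}

\subsection*{Finite Rank}

\begin{lemma}\label{rankgauge}
If $N\preceq M$, where $N$ has finite rank and $M$ is finitary with a countable basis $B$, then $N\preceq M$ has a gauge.
\end{lemma}
\begin{proof}
Let $F_0\subseteq F_1\subseteq\dotsb$ be finite sets with union $B$, and let
\[g_t(I)=-\rho_M(F_t;I)-r_N(I).\]
Since $M$ is finitary, each finite set lies in $\cl_M(F_t)$ for all large $t$. So if $W$ is finite and independent in $M\dcon I$, then (R3) gives
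\[\rho_M(F_t;I\cup W)=\rho_M(F_t;I)-|W|\quad\text{for all large }t.\]
Taking $W=\{e\}$ gives (G3). If $J-I$ is independent in $N\dcon I$, then it is finite and $r_N(J)=r_N(I)+|J-I|$, so taking $W=J-I$ gives (G2).

For (G1), suppose that $I\subseteq\cl_M(J)$, and let $W$ be a basis for $J$ in $N\dcon I$. Then $I\cup W$ is an $M$-independent subset of $\cl_M(J)$ with $r_N(I\cup W)=r_N(J)$. By (G2) and (R1), we have $g_t(I)=g_t(I\cup W)\le g_t(J)$ for all large $t$.

Finally, if $I\subseteq J\subseteq\cl_N(I)$, then $r_N$ is constant on $[I,J]$. So each $g_t$ is local there by Lemma~\ref{findep}, and (G4) holds.
\end{proof}

\subsection*{Finite Corank}

\begin{lemma}\label{corankgauge}
If $N\preceq M$, where $M$ has finite corank and $N$ is finitary with a basis $B_0$ such that $E-B_0$ is countable, then $N\preceq M$ has a gauge.
\end{lemma}
\begin{proof}
The union of the fundamental circuits of $B_0$ in $N$ is countable, and every element outside it is a coloop of $N$. So there are finite sets $F_0\subseteq F_1\subseteq\dotsb$ such that each circuit of $N$ is contained in some $F_t$. Let
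\[g_t(A)=n_N(A\cap F_t)\]
for all $A\subseteq E$. These functions are monotone and local, so (G4) holds. If $J-I$ is independent in $N\dcon I$, then no circuit of $N|J$ meets $J-I$, and (G2) follows.

Let $W\subseteq\cl_N(A)-A$ be finite. For all large $t$, each $w\in W$ lies in an $N$-circuit contained in $(A+w)\cap F_t$. Therefore
\begin{equation}\label{addw}
g_t(A\cup W)=g_t(A)+|W|\quad\text{for all large }t.
\end{equation}
This gives (G3).

For (G1), let $I,J\in\cI(M)$ with $I\subseteq\cl_M(J)$. Let $U=I\cup J$, and let $I'$ be an $M$-basis for $U$ containing $I$. Both $I'$ and $J$ span $U$ in $M$, and hence in $N$. Moreover $|U-I'|=|U-J|=n_M(U)$, which is finite because $M$ has finite corank. Two applications of \eqref{addw} give $g_t(I)\le g_t(I')=g_t(U)-n_M(U)=g_t(J)$ for all large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable}]
If (i) holds with $M$ finitary, then $B$ is countable, and we apply Lemma~\ref{rankgauge} and Theorem~\ref{gaugeproj}. If (ii) holds with $N$ finitary, then $E-B_0$ is countable, and we apply Lemma~\ref{corankgauge} and Theorem~\ref{gaugeproj}. The two cofinitary cases follow by applying these to $M^*\preceq N^*$ with the basis pair $(E-B,E-B_0)$.
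\end{proof}

\section{Splices}\label{splicesec}

If $M/C=N\del D$, then $N^*/D=M^*\del C$, and the dual of a splice for the second pair is a splice for the first. So Theorem~\ref{splice} reduces to the following.

\begin{theorem}
Let $M$ and $N$ be finitary matroids, and let $C\subseteq E(M)$ and $D\subseteq E(N)$ be disjoint countable sets with $M/C=N\del D$. Then there is a matroid $P$ with $P\del D=M$ and $P/C=N$.
\end{theorem}
\begin{proof}
Let $S=E(M)-C=E(N)-D$. The hypothesis gives
\begin{equation}\label{match}
\cl_M(A\cup C)\cap S=\cl_N(A)\cap S\quad\text{for all }A\subseteq S.
\end{equation}
Obtain $M^+$ from $M$ by adding $D$ as a set of coloops, and $N^+$ from $N$ by adding $C$ as a set of loops. By \eqref{match}, we have $N^+\preceq M^+$.

Let $(C_t)$ and $(D_t)$ be increasing sequences of finite sets with unions $C$ and $D$. For $Z\in\cI(M^+)$, let $g_t(Z)=u_t(Z)-v_t(Z)$, where
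\[u_t(Z)=|Z\cap D_t|-\rho_N(Z\cap D_t;Z\cap S),\qquad v_t(Z)=\rho_M(C_t;Z-D).\]
Thus $u_t(Z)$ is the nullity of $Z\cap D_t$ in $N\dcon(Z\cap S)$.

\begin{claim}\label{step}
Let $Z\in\cI(M^+)$ and $e\notin\cl_{M^+}(Z)$. Then $g_t(Z+e)-g_t(Z)\in\{0,1\}$ for all $t$. If $e\in\cl_{N^+}(Z)$, then this difference is $1$ for all large $t$.
\end{claim}
\begin{subproof}
Let $Z_t=Z\cap(S\cup D_t)$. There are three cases.
\begin{itemize}
\item If $e\in D$, then $v_t$ is unchanged. The function $u_t$ rises by one if $e\in D_t\cap\cl_N(Z_t)$, and is otherwise unchanged.
\item If $e\in S-\cl_N(Z\cap S)$, then $v_t$ is unchanged by \eqref{match}. The function $u_t$ rises by one if $e\in\cl_N(Z_t)$, and is otherwise unchanged.
\item If $e\in C$ or $e\in S\cap\cl_N(Z\cap S)$, then $u_t$ is unchanged. The function $v_t$ falls by one if $e\in\cl_M((Z-D)\cup C_t)$, and is otherwise unchanged.
\end{itemize}
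Suppose that $e\in\cl_{N^+}(Z)$. In the first two cases $e\in\cl_N(Z-C)$, and in the third $e\in\cl_M((Z-D)\cup C)$ by \eqref{match}. Since $M$ and $N$ are finitary, the stated condition holds for all large $t$.
\end{subproof}

\begin{claim}
$(g_t)$ is a gauge for $N^+\preceq M^+$.
\end{claim}
\begin{subproof}
Condition (G3) is part of \ref{step}. Let $I,J\in\cI(M^+)$.

For (G1), suppose that $I\subseteq\cl_{M^+}(J)$. Then $I\cap D\subseteq J$ and $I-D\subseteq\cl_M(J-D)$, so $I\cap S\subseteq\cl_N(J\cap S)$ by \eqref{match}. Hence $u_t(I)\le u_t(J)$ and $v_t(I)\ge v_t(J)$ for all $t$.

For (G2), suppose that $I\subseteq J$ and that $W=J-I$ is independent in $N^+\dcon I$. Then $W$ is disjoint from $C$ and independent in $N\dcon(I-C)$. In particular, $W\cap S$ is independent in $N\dcon(I\cap S)$, and hence in $M\dcon((I\cap S)\cup C)$. So $v_t(J)=v_t(I)$ by (R2). Using (R2) again, and the independence of $W\cap D_t$ in $N\dcon((J\cap S)\cup(I\cap D_t))$, we have
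\begin{align*}
\rho_N(J\cap D_t;J\cap S)&=\rho_N(I\cap D_t;J\cap S)+|W\cap D_t|\\
&=\rho_N(I\cap D_t;I\cap S)+|W\cap D_t|.
\end{align*}
Thus $u_t(J)=u_t(I)$.

For (G4), suppose that $I\subseteq J$. Let $W$ be a basis for $J\cap S$ in $N\dcon(I\cap S)$, and let $L=I\cup W$. By \ref{step}, we need only show that $u_t$ and $v_t$ are determined by finitely many elements on each of $[I,L]$ and $[L,J]$. For $v_t$, this is Lemma~\ref{findep} applied to the independent set $J-D$ of $M$. For $Z\in[L,J]$, the set $\cl_N(Z\cap S)$ is constant, so $u_t(Z)$ depends only on $Z\cap D_t$. For $Z\in[I,L]$, we have
\[u_t(Z)=|I\cap D_t|-\rho_{N\dcon(I\cap S)}(I\cap D_t;Z\cap W),\]
and Lemma~\ref{findep} applies to the independent set $W$ of the finitary matroid $N\dcon(I\cap S)$.
\end{subproof}

If $Z\in\cI(M)$, then $g_t(Z)=-v_t(Z)\le0$ for all $t$. So Theorem~\ref{lift} gives a matroid $P$ on $S\cup C\cup D$, and $P\del D=M$.

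Let $K$ be a basis for $C$ in $M$, and hence in $P$, and let $Z\subseteq S\cup D$. The set $Z\cup K$ is independent in $M^+$ if and only if $Z\cap S$ is independent in $M/C=N\del D$. When this holds, $v_t(Z\cup K)=0$, so $g_t(Z\cup K)$ is the nullity of $Z\cap D_t$ in $N\dcon(Z\cap S)$. Since $N$ is finitary, this is eventually zero if and only if $Z\cap D$ is independent in $N\dcon(Z\cap S)$. Therefore $Z\cup K$ is independent in $P$ exactly when $Z$ is independent in $N$, and so $P/C=N$.
\end{proof}

\end{document}
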